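\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathfrak F}}
\newcommand{\No}{{\mathfrak N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title{Discrete approximation of the Bj\"orling problem via Hirota's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ucking and Matthes showed that the minimal surface through a generic analytic curve with prescribed normals is locally a $C^\infty$-limit of discrete minimal surfaces, with an error quadratic in the mesh size. We give a short proof of this theorem which covers both of their constructions. The main step is to replace the cross-ratio equation by Hirota's equation, for which existence and the error bound follow from a single induction.
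\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to produce a minimal surface is to prescribe a strip of it. Let $\F_0$ be a regular real-analytic curve in $\R^3$ and let $\No_0$ be a real-analytic unit vector field along it with $\langle\dot\F_0,\No_0\rangle=0$. Such \emph{Bj\"orling data} determine a locally unique minimal surface which contains $\F_0$ and has the normal $\No_0$ there. This goes back to Bj\"orling in 1844, see~\cite{DHKW92}.

The discrete minimal surfaces of Bobenko and Pinkall~\cite{BP96,BP99} are built from lattice maps that preserve cross-ratios. Such a map can be computed from its values on a zig-zag. The recursion imitates the Cauchy problem for the Cauchy--Riemann equations and is therefore unstable. Matthes~\cite{Ma05} proved that on the square lattice suitable analytic data nevertheless lead to $C^\infty$-convergence of second order. B\"ucking and Matthes obtained $C^1$-convergence of first order for discrete isothermic surfaces~\cite{BM16}. In~\cite{BM24} they treated the Bj\"orling problem for minimal surfaces, using non-uniform rectangular lattices. We know of no other proof of that result.

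In this article we give a shorter one. The proof in~\cite{BM24} studies the ratio of two adjacent edge quotients. It derives an evolution equation with lower order and remainder terms from four neighbouring rectangles, and proves existence and approximation in separate steps. It then controls higher derivatives in a second family of norms, and finally integrates back to the edge quotients.

We write each edge quotient as $e^{(H^++H^-)/2}$, where $H^\pm$ are the values of one function $H$ at the ends of the edge. The cross-ratios are then automatically correct. What remains is the condition that every quadrilateral closes, and this is a scalar relation between the increments of $H$ along the two diagonals. The error satisfies an equation without zero order term, so one induction gives both existence and the quadratic bound. All further estimates follow from a discrete chain rule.

The substitution is well known. It links the cross-ratio equation to Hirota's equation~\cite{Hi77}, see \cite{BMS05} and \cite[Chapter~8]{BS08}. The norms with shrinking radius come from~\cite{Ma05,BM24}, and estimating the error against a smooth solution known beforehand is the strategy of~\cite{BM16}. Our contribution is to carry out the convergence analysis in Hirota's variable. Apart from the classical smooth theory and the definition of discrete minimal surfaces, we prove everything we use.

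Section~\ref{secData} contains the statements and the Cauchy data. The equation for $H$ is derived in Section~\ref{secHirota} and analysed in Section~\ref{secH}. The proof is completed in Section~\ref{secProofs}. Section~\ref{secAll} is a supplement on a stronger form of convergence than the one in~\cite{BM24}.

\section{From Bj\"orling data to a discrete Cauchy problem}\label{secData}

\subsection{Weierstrass formulas and discrete derivatives}
For $z,w\in\C$ put
\[
\sigma(z)=\frac{(2\Re z,\ 2\Im z,\ |z|^2-1)}{1+|z|^2},\qquad
\rho(z,w)=\big(1-zw,\ i(1+zw),\ z+w\big),\qquad \rho(z)=\rho(z,z).
\]
If $g$ is holomorphic near $0$ and $g'(0)\neq0$, then
\begin{equation}\label{eq:W}
\F(z)=\F(0)+\Re\int_0^z\frac{\rho(g)}{g'}\,dz,\qquad \No=\sigma(g)
\end{equation}
is a minimal surface in conformal curvature line coordinates, with normal $\No$, see~\cite{DHKW92}.

Discrete maps are defined on the grid $\Sigma_r^\eps=\eps\Z^2\cap[-r,r]^2$ in the $(x,y)$-plane, and we write $V_{m,n}=V(m\eps,n\eps)$. A \emph{rectangular lattice} is a map $p^\eps_{m,n}=u_m+iv_n$ with strictly monotone real sequences $u_m$, $v_n$. A map $G:\Sigma^\eps_r\to\C$ is a \emph{CR-mapping} if on each elementary square its four values are distinct and have the same cross-ratio as those of $p^\eps$:
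\begin{equation}\label{eq:CR}
\frac{(G_{m+1,n}-G_{m,n})(G_{m+1,n+1}-G_{m,n+1})}{(G_{m,n+1}-G_{m,n})(G_{m+1,n+1}-G_{m+1,n})}
=-\frac{(u_{m+1}-u_m)^2}{(v_{n+1}-v_n)^2}.
\end{equation}
Let $V^\pm$ denote the values of $V$ at the ends of an edge and let $\Delta V=V^+-V^-$. The \emph{discrete minimal surface} $\F^\eps$ of $G$ and its normal are defined by
\begin{equation}\label{eq:dW}
\Delta\F^\eps=\Re\left[\frac{(\Delta p^\eps)^2}{\Delta G}\,\rho(G^+,G^-)\right],\qquad \No^\eps=\sigma(G).
\end{equation}
These increments sum to zero around every square, see \cite{BP99} or \cite[Section~4.5]{BS08}. We normalize $\F^\eps_{0,0}=\F(0)=\F_0(0)$.

We use the central differences and means
\[
\delta_xV(x,y)=\frac{V(x+\frac\eps2,y)-V(x-\frac\eps2,y)}{\eps},\qquad
I_xV(x,y)=\frac{V(x+\frac\eps2,y)+V(x-\frac\eps2,y)}{2},
\]
and likewise $\delta_y$, $I_y$. The same definition in the coordinates $\xi=\frac{x+y}2$, $\eta=\frac{y-x}2$ gives the differences $\delta_\xi$, $\delta_\eta$ along the two diagonals of a square. They satisfy
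\begin{equation}\label{eq:diag}
\delta_\xi=I_x\delta_y+I_y\delta_x,\qquad \delta_\eta=I_x\delta_y-I_y\delta_x .
\end{equation}

\begin{dfn}\label{defConv}
For all small $\eps$ let $V$ be given on $\Sigma^\eps_r$, or on the midpoints of its horizontal edges, its vertical edges or its squares. Let $f$ be smooth on $[-r,r]^2$. We write $V\approx f$ if for all $j,k\ge0$ there is a constant $C_{jk}$, independent of $\eps$, such that
\[
|\delta_\xi^j\delta_\eta^k(V-f)|\le C_{jk}\,\eps^2\qquad\text{wherever the left side is defined.}
\]
\end{dfn}

By Taylor's formula this is equivalent to $\delta_\xi^j\delta_\eta^kV=\partial_\xi^j\partial_\eta^kf+\Or(\eps^2)$, which is the notion of $C^\infty$-convergence in \cite[Section~4.4]{BM24}.

\begin{thm}[B\"ucking and Matthes]\label{thmF}
Let $\F_0,\No_0$ be Bj\"orling data with $\dot\F_0(0)\times\dot\No_0(0)\neq0$, let $\F$ solve the Bj\"orling problem, and let $p$ be the coordinate change~\eqref{eq:p}. There is $r>0$ such that, for all small $\eps$, each of the constructions in Section~\ref{secCauchy} yields a discrete minimal surface $\F^\eps$ on $\Sigma^\eps_r$, and
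\[
\F^\eps\approx\F\circ p,\qquad \delta_x\F^\eps\approx\partial_x(\F\circ p),\qquad
\delta_y\F^\eps\approx\partial_y(\F\circ p),\qquad \No^\eps\approx\No\circ p .
\]
\end{thm}

\subsection{Computation of $\phi$ and $g$}
After a rotation we have $\No_0(0)\ne(0,0,1)$. Then $\No_0=\sigma(G_0)$ near $0$ with a real-analytic function $G_0$.

\begin{lemma}\label{lemPhi}
There are real-analytic real functions $u,v$ with $u(0)=v(0)=0$ and $\dot u(0)\dot v(0)\neq0$ with the following property. For $\phi=u+iv$ and $g=G_0\circ\phi^{-1}$, defined by holomorphic extension, we have $g'(0)\ne0$, and the surface~\eqref{eq:W} satisfies $\F\circ\phi=\F_0$ and $\No\circ\phi=\No_0$.
\end{lemma}

\begin{proof}
For the complex bilinear product one has $\langle\rho,\sigma\rangle=\langle\rho,\rho\rangle=0$ and $\langle\rho,\bar\rho\rangle=2(1+|z|^2)^2$. So $\zeta\mapsto\Re[\zeta\rho(z)]$ is an $\R$-linear isomorphism from $\C$ onto $\sigma(z)^\perp$. Together with $\partial_{\bar z}\sigma=\rho/(1+|z|^2)^2$ this gives
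\[
\dot\F_0=\Re[\zeta\rho(G_0)],\quad \zeta=\frac{\langle\dot\F_0,\overline{\rho(G_0)}\rangle}{(1+|G_0|^2)^2},
\qquad\text{and}\qquad
\dot\No_0=\frac{2\Re\big[\overline{\dot G_0}\,\rho(G_0)\big]}{(1+|G_0|^2)^2}.
\]
The two vectors are independent at $t=0$, so $\zeta\dot G_0\notin\R$ there. Define $\phi$ by $\dot\phi^2=\zeta\dot G_0$ and $\phi(0)=0$. At $0$ we get $2\dot u\dot v=\Im\dot\phi^2\ne0$ and $g'=\dot G_0/\dot\phi\neq0$. Finally, $\No\circ\phi=\sigma(G_0)$ and $\frac{d}{dt}\F\circ\phi=\Re[\rho(G_0)\dot\phi^2/\dot G_0]=\dot\F_0$.
\end{proof}

\subsection{The rectangular lattices}
The functions
\begin{equation}\label{eq:p}
p(x,y)=u(x)+iv(y),\qquad h=\log (g'\circ p),\qquad
\Theta=\frac{\partial_\eta p}{\partial_\xi p}=\frac{i\dot v(y)-\dot u(x)}{i\dot v(y)+\dot u(x)}
\end{equation}
are holomorphic near $0\in\C^2$. Since $h$ is a function of $p$,
\begin{equation}\label{eq:h}
\partial_\eta h=\Theta\,\partial_\xi h .
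\end{equation}
As in~\cite{BM24} we allow two lattices with $p^\eps_{0,0}=0$. Writing $a=\delta_xp^\eps$ and $b=\delta_yp^\eps$, they are
\begin{itemize}
\item the \emph{sampled lattice} $p^\eps=p$, for which $a=\delta_xu(x)$ and $b=i\delta_yv(y)$;
\item the \emph{midpoint lattice}, for which $a=\dot u(x)$ and $b=i\dot v(y)$.
\end{itemize}
In both cases
\begin{equation}\label{eq:ab}
a=\dot u(x)+\Or(\eps^2),\qquad b=i\dot v(y)+\Or(\eps^2),\qquad
\Theta^\eps:=\frac{b-a}{b+a}=\Theta+\Or(\eps^2).
\end{equation}
Here, as in all Taylor expansions of holomorphic functions below, $\Or(\eps^j)$ is $\eps^j$ times a function that is holomorphic in all variables, including $\eps$.

Note that $|\Theta(0,0)|=1$. We fix a small neighbourhood $U$ of $0\in\C^2$ on which all these functions are holomorphic, $\dot u(x)\dot v(y)\ne0$, and $|\Theta^\eps|\le2$ for small $|\eps|$. We take $0<\mu\le1$ so small that
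\[
D=\{|x|\le3\mu,\ |y|\le3\mu\}\subset U .
\]
Let $f$ be holomorphic near $D$. Then $\delta_\xi^jf$ is an average of $\partial_\xi^jf$ over the segment spanned by the points it involves. If these points lie in $[-\mu,\mu]^2$, Cauchy's inequality gives
\begin{equation}\label{eq:Cauchy}
|\delta_\xi^jf|\le j!\,(2\mu)^{-j}\max_D|f| .
\end{equation}

\subsection{Choice of Cauchy data for $G_{m,n}$}\label{secCauchy}
The grid points with $n-m=k$ form \emph{row} $k$. Rows $0$ and $1$ together form the \emph{zig-zag}.

\begin{dfn}
Values of $G$ on the zig-zag, given in a fixed neighbourhood of $0$ for all small $\eps$, are \emph{admissible} if $G_{0,0}=g(0)$ and
\begin{equation}\label{eq:GH}
\Delta G=e^{(H^++H^-)/2}\,\Delta p^\eps
\end{equation}
along the zig-zag, where the function $H$ satisfies on both rows
\begin{equation}\label{eq:adm}
|\delta_\xi^j(H-h)|\le C^{j+1}j!\,\eps^2\qquad(j\ge0)
\end{equation}
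with $C$ independent of $\eps$ and $j$.
\end{dfn}

\begin{thm}\label{thmG}
For admissible data on either lattice there is $r>0$ such that, for all small $\eps$, the data extend to a unique CR-mapping $G$ on $\Sigma^\eps_r$. Moreover,
\[
G\approx g\circ p,\qquad \frac{\delta_xG}{a}\approx g'\circ p,\qquad \frac{\delta_yG}{b}\approx g'\circ p .
\]
\end{thm}

We give three choices that are computed from the Bj\"orling data alone. Let
\[
\ell(t)=h(t,t)=\log\frac{\dot G_0(t)}{\dot\phi(t)},\qquad
\ell_k(t)=\ell(t)+\frac{k\eps}{2}\,\Theta(t,t)\,\dot\ell(t)\qquad(k=0,1).
\]
\begin{enumerate}[(A)]
\item On either lattice, put $H=\ell_k(\xi)$ on row $k$ and sum~\eqref{eq:GH}, starting from $G_{0,0}=G_0(0)$.
\item On the midpoint lattice, put $G_{m,m}=G_0(m\eps)$ and
\[
G_{m,m+1}=\frac{\dot u(t)w_+G_{m,m}+i\dot v(t)w_-G_{m+1,m+1}}{\dot u(t)w_++i\dot v(t)w_-},
\qquad t=(m+\tfrac12)\eps,\quad w_\pm=e^{\ell(t\pm\eps/2)/2}.
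\]
\item On the sampled lattice, put $G_{0,0}=g(0)$ and $G_{0,1}=g(0)+qg'(0)+\frac12q^2g''(0)$ with $q=iv(\eps)$. Neighbouring points $\xi=t\pm\frac\eps2$ of row $k$ are joined by two edges of the zig-zag. Require that $\Delta G/\Delta p^\eps$ is multiplied by $e^{\eps\dot\ell_k(t)/2}$ from the first of these edges to the second, in the direction of increasing $\xi$.
\end{enumerate}
Choice (B) is the construction of \cite[Section~2.4]{BM24}, after cancelling a common factor in the fraction. Choice (C) is that of \cite[Section~5.2]{BM24}, since the initial values in \cite[Theorem~4]{BM24} equal $-\dot\ell_k/2$. In each case $G$ is continued by~\eqref{eq:CR}, and $\F^\eps$ is obtained from~\eqref{eq:dW}.

\begin{lemma}\label{lemData}
The data \textup{(A)}, \textup{(B)} and \textup{(C)} are admissible.
\end{lemma}

\begin{proof}
By~\eqref{eq:h} we have $h=\ell_k(\xi)+\Or(\eps^2)$ on row $k$. In view of~\eqref{eq:Cauchy}, condition~\eqref{eq:adm} therefore holds whenever $H=\ell_k(\xi)+\Or(\eps^2)$ with a holomorphic remainder. This settles (A).

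For (B), the definition gives $G_{m,m+1}-G_{m,m}=i\eps\dot v(t)w_-w_*$ and $G_{m+1,m+1}-G_{m,m+1}=\eps\dot u(t)w_*w_+$, where
\[
w_*=\frac{G_0(t+\frac\eps2)-G_0(t-\frac\eps2)}{\eps\,(\dot uw_++i\dot vw_-)}
=\frac{\dot\phi\,e^{\ell}}{e^{\ell/2}\big(\dot\phi+\frac\eps4(\dot u-i\dot v)\dot\ell\big)}+\Or(\eps^2)
=e^{\ell_1(t)/2}+\Or(\eps^2).
\]
So~\eqref{eq:GH} holds with $H=\ell_0$ on row $0$ and $H=2\log w_*=\ell_1+\Or(\eps^2)$ on row $1$.

For (C), equation~\eqref{eq:GH} holds if we define $H$ by $\delta_\xi H=\dot\ell_k(\xi)$ on row $k$ and
\[
H_{0,0}=h(0,0),\qquad H_{0,1}=2\log\big(g'(0)+\tfrac q2g''(0)\big)-h(0,0)=h(0,\eps)+\Or(\eps^2).
\]
Then $\delta_\xi(H-h)=\Or(\eps^2)$ with a holomorphic remainder, which gives~\eqref{eq:adm} for $j\ge1$. The case $j=0$ follows by summation along the rows.
\end{proof}

\section{Hirota evolution: CR-mappings from a scalar equation}\label{secHirota}

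\subsection{Derivation of the equation for $H$}
Let
\[
\Phi(\theta,s)=4\artanh\big(\theta\tanh\tfrac s4\big)=\theta s+\Or(s^3).
\]
For $|s|\le1$ the number $T=\tanh\frac s4$ satisfies $|T|^2\le\tan^2\frac14<\frac1{15}$. Hence $\Phi$ is holomorphic near $\{|\theta|\le2,\ |s|\le1\}$, and on this set
\begin{equation}\label{eq:Phi}
|\partial_s\Phi|=\Big|\frac{\theta(1-T^2)}{1-\theta^2T^2}\Big|\le\frac{32}{11}<3 .
\end{equation}

\begin{lemma}[cf.\ \cite{BMS05}]\label{lemHirota}
Suppose that $H:\Sigma^\eps_r\to\C$ satisfies $|\eps\delta_\xi H|\le1$ and Hirota's equation
\begin{equation}\label{eq:H}
\eps\delta_\eta H=\Phi(\Theta^\eps,\eps\delta_\xi H)
\end{equation}
on every square. Then there is a map $G$ with $G_{0,0}=g(0)$ which satisfies~\eqref{eq:GH} on every edge, and it solves~\eqref{eq:CR}.
\end{lemma}

\begin{proof}
Let $w,w_1,w_{12},w_2$ be the values of $e^{H/2}$ at the corners $(m,n)$, $(m+1,n)$, $(m+1,n+1)$, $(m,n+1)$. Dividing~\eqref{eq:H} by $4$ and applying $\tanh$ gives
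\[
\frac{w_2-w_1}{w_2+w_1}=\frac{b-a}{b+a}\cdot\frac{w_{12}-w}{w_{12}+w}.
\]
Clearing denominators, we obtain $aww_1+bw_1w_{12}=bww_2+aw_2w_{12}$. So the increments~\eqref{eq:GH} close up around the square, and $G$ exists. The left side of~\eqref{eq:CR} equals $(aww_1)(aw_2w_{12})/\big((bww_2)(bw_1w_{12})\big)=a^2/b^2$, as required.
\end{proof}

\subsection{Consistency and the equation for the error}
Let $f$ be holomorphic on $U$ with $|\eps\delta_\xi f|\le\frac12$ on $D$. Until Section~\ref{secAll} we only need $f=h$. The \emph{defect} of $f$ is
\[
R[f]=\eps^{-1}\Phi(\Theta^\eps,\eps\delta_\xi f)-\delta_\eta f .
\]
By~\eqref{eq:ab} and~\eqref{eq:h},
\begin{equation}\label{eq:cons}
R[h]=\Theta\,\partial_\xi h-\partial_\eta h+\Or(\eps^2)=\Or(\eps^2).
\end{equation}
Write $H=f+W$. As long as $|\eps\delta_\xi W|\le\frac12$, equation~\eqref{eq:H} is equivalent to
\begin{equation}\label{eq:err}
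\delta_\eta W=A(x,y,\eps\delta_\xi W)\,\delta_\xi W+R[f],\qquad
A(x,y,s)=\int_0^1\partial_s\Phi(\Theta^\eps,\eps\delta_\xi f+\tau s)\,d\tau .
\end{equation}
On $D\times\{|s|\le\frac12\}$ the function $A$ is holomorphic, and $|A|\le3$ by~\eqref{eq:Phi}.

\section{$C^\infty$-convergence of $H$ to $h$}\label{secH}

\subsection{Norms on a row}
Let $V$ be defined on a finite string of points in $[-\mu,\mu]^2$ with consecutive differences $(\eps,\eps)$. Following~\cite{Ma05,BM24}, we put
\[
\|V\|_\nu=\sum_{j\ge0}\frac{\nu^j}{j!}\max|\delta_\xi^jV| ,
\]
where the sum ends when the string is exhausted. This norm dominates $\max|V|$ and is nondecreasing in $\nu$. It does not grow when the string is shortened.

\begin{lemma}\label{lemNorm}
For $0<\nu\le\mu$ and $\tau\ge0$ the following hold.
\begin{enumerate}[(a)]
\item $\|VV'\|_\nu\le\|V\|_\nu\|V'\|_\nu$ and $\|\eps\delta_\xi V\|_\nu\le2\|V\|_\nu$.
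\item $\|V\|_\nu+\tau\|\delta_\xi V\|_\nu\le\|V\|_{\nu+\tau}$.
\item $\|f\|_\nu\le2\max_D|f|$ if $f$ is holomorphic near $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to shifts of the factors, $\delta_\xi^j(VV')=\sum_l\binom jl\,\delta_\xi^lV\,\delta_\xi^{j-l}V'$. Also, $\eps\delta_\xi V$ is a difference of two shifts of $V$. This gives (a). The polynomial $\nu\mapsto\|V\|_\nu$ is convex for $\nu\geq0$ and has the derivative $\|\delta_\xi V\|_\nu$, which gives (b). Part (c) follows by summing~\eqref{eq:Cauchy}.
\end{proof}

\subsection{Existence and approximation}
We denote by $W_k$ the restriction of $W=H-f$ to row $k$ of $\Sigma_r^\eps$.

\begin{lemma}\label{lemStab}
Let $r=\mu/48$ and $\kappa\le\frac1{16}$. Suppose that $|R[f]|\le\kappa$ on $D$, and that $H$ is given on the zig-zag with $\|W_0\|_\mu+\|W_1\|_\mu\le\kappa$. Then $H$ extends to a solution of~\eqref{eq:H} on $\Sigma^\eps_r$ with $|\eps\delta_\xi H|\le1$, and $\|W_k\|_{\mu/2}\le2\kappa$ on every row.
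\end{lemma}

\begin{proof}
For $0\le k\eps\le2r$ put $\mu_k=\mu-12k\eps\ge\mu/2$. We construct the rows one after another and show that
\[
L_k:=\|W_k\|_{\mu_k}+\|W_{k+1}\|_{\mu_k}\le\kappa(1+2k\eps)\le2\kappa .
\]
For $k=0$ this is the hypothesis. Assume it for $k$ and write $\|\cdot\|=\|\cdot\|_{\mu_{k+1}}$. The function $S=\eps\delta_\xi W_{k+1}$ satisfies $\|S\|\le4\kappa\le\frac14$. Hence~\eqref{eq:err} defines the next row:
\[
W_{k+2}=W_k+\eps A(x,y,S)\,\delta_\xi W_{k+1}+\eps R[f].
\]
Expand $A=\sum_lA_l(x,y)s^l$. Cauchy's inequality gives $|A_l|\le3\cdot2^l$ on $D$. By Lemma~\ref{lemNorm}(a),(c) it follows that $\|A(x,y,S)\|\le\sum_l6\cdot2^l4^{-l}=12$. Now Lemma~\ref{lemNorm}(b) yields
\[
L_{k+1}\le\|W_k\|+\big(\|W_{k+1}\|+12\eps\|\delta_\xi W_{k+1}\|\big)+2\eps\kappa\le L_k+2\eps\kappa .
\]
Running through the rows in the order $1,0,-1,\dots$ only changes the signs of $A$ and $R[f]$. So the same induction covers the other half of $\Sigma^\eps_r$.
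\end{proof}

\subsection{Higher differences}
Let $\B_k$ be the class of families $V$, as in Definition~\ref{defConv}, for which each $\delta_\xi^j\delta_\eta^lV$ with $j\ge0$ and $l\le k$ is bounded uniformly in $\eps$. Let $\B=\bigcap_k\B_k$. Thus $V\approx f$ means $V-f\in\eps^2\B$.

\begin{lemma}\label{lemRules}
Let $V$ and $f$ be vector valued, with $f$ smooth. In \textup{(a)} and \textup{(b)}, let $\Psi$ be smooth near a compact convex set containing their values.
\begin{enumerate}[(a)]
\item If $V\in\B_k$, then $\Psi(V)\in\B_k$.
\item If $V\approx f$, then $\Psi(V)\approx\Psi(f)$, $I_xV\approx f$ and $I_yV\approx f$.
\item If $V$ is defined on $\Sigma^\eps_r$ with $V_{0,0}=f(0,0)$, $\delta_xV\approx\partial_xf$ and $\delta_yV\approx\partial_yf$, then $V\approx f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi_1(P,Q,Z)=\int_0^1d\Psi(\tau P+(1-\tau)Q)\,Z\,d\tau$ is smooth, and each difference operator satisfies $\delta\Psi(V)=\Psi_1(V^+,V^-,\delta V)$ with two shifts $V^\pm$ of $V$. By iteration, $\delta_\xi^j\delta_\eta^l\Psi(V)$ is a fixed smooth function of shifts of the $\delta_\xi^{j'}\delta_\eta^{l'}V$ with $j'\le j$ and $l'\le l$. This proves (a).

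For (b), apply (a) to $\eps^{-2}(\Psi(V)-\Psi(f))=\Psi_1(V,f,\eps^{-2}(V-f))$. For the means, note that $I_xf\approx f$ and $I_yf\approx f$ by Taylor's formula.

In (c), Taylor's formula shows that $\delta_x(V-f)$ and $\delta_y(V-f)$ lie in $\eps^2\B$. Summation over at most $2r/\eps$ edges bounds $V-f$, and~\eqref{eq:diag} bounds its differences.
\end{proof}

\begin{lemma}\label{lemH}
For admissible data there is $r>0$ such that, for all small $\eps$, $H$ extends to a solution of~\eqref{eq:H} on $\Sigma^\eps_r$ with $|\eps\delta_\xi H|\le 1$, and $H\approx h$.
\end{lemma}

\begin{proof}
Decrease $\mu$ so that~\eqref{eq:adm} holds in $[-\mu,\mu]^2$ and $C\mu\le\frac12$. By~\eqref{eq:adm} and~\eqref{eq:cons}, Lemma~\ref{lemStab} applies with $f=h$ and with $\kappa$ a constant multiple of $\eps^2$. So $H$ exists, and $E=\eps^{-2}(H-h)$ belongs to $\B_0$. By~\eqref{eq:err},
\[
\delta_\eta E=A(x,y,\eps^3\delta_\xi E)\,\delta_\xi E+\eps^{-2}R[h].
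\]
The right side is a fixed holomorphic function of $(x,y,\eps,\eps^3\delta_\xi E,\delta_\xi E)$, and $|\eps^3\delta_\xi E|\le\frac14$. If $E\in\B_k$, then all these arguments lie in $\B_k$. Hence $\delta_\eta E\in\B_k$ by Lemma~\ref{lemRules}(a), and so $E\in\B_{k+1}$. Therefore $E\in\B$.
\end{proof}

\section{Convergence of $G$ and of the surfaces $\F^\eps$}

\subsection{Proofs of Theorems~\ref{thmG} and~\ref{thmF}}\label{secProofs}

\begin{proof}[Proof of Theorem~\ref{thmG}]
Take $H$ from Lemma~\ref{lemH} and $G$ from Lemma~\ref{lemHirota}. Then $G$ extends the data and solves~\eqref{eq:CR}. By~\eqref{eq:GH} and Lemma~\ref{lemRules}(b),
\[
\frac{\delta_xG}{a}=e^{I_xH}\approx e^h=g'\circ p,\qquad \frac{\delta_yG}{b}=e^{I_yH}\approx g'\circ p .
\]
Since $a\approx\partial_xp$ and $b\approx\partial_yp$, Lemma~\ref{lemRules}(b),(c) gives $G\approx g\circ p$.

Thus $\delta_xG$, $\delta_yG$, $\delta_\xi G$ and $\delta_\eta G$ converge uniformly to $g'\circ p$ times $\dot u$, $i\dot v$, $i\dot v+\dot u$ and $i\dot v-\dot u$, respectively. None of these limits vanishes, so for small $\eps$ the four values of $G$ on each square are distinct. Three distinct points and a cross-ratio determine the fourth point, which gives uniqueness row by row.
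\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
The surface $\F$ is given by Lemma~\ref{lemPhi}. By Lemma~\ref{lemData} we may use Theorem~\ref{thmG}, and the argument works for all admissible data. On a horizontal edge $\rho(G^+,G^-)=2\rho(I_xG)-I_x\rho(G)$. So~\eqref{eq:dW}, \eqref{eq:GH} and Lemma~\ref{lemRules}(b) give
\[
\delta_x\F^\eps=\Re\Big[a\,e^{-I_xH}\big(2\rho(I_xG)-I_x\rho(G)\big)\Big]
\approx\Re\Big[\partial_xp\;\frac{\rho(g\circ p)}{g'\circ p}\Big]=\partial_x(\F\circ p).
\]
The same holds with $y,b$ in place of $x,a$. Lemma~\ref{lemRules}(c) now yields $\F^\eps\approx\F\circ p$, and Lemma~\ref{lemRules}(b) yields $\No^\eps=\sigma(G)\approx\No\circ p$.
\end{proof}

Lemma~\ref{lemRules} also shows $p^\eps\approx p$. Hence it makes no difference whether the smooth maps are evaluated at $p$ or at the lattice points $p^\eps$.

\subsection{Cauchy data for convergence in all lattice directions}\label{secAll}
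As in~\cite{BM24}, the estimates above concern arbitrarily many diagonal differences of the maps and of their edge quotients. Repeated differences along the edges also detect oscillations proportional to $(-1)^{m+n}$, and admissibility does not exclude these. We remove them by correcting the data. The argument combines Lemma~\ref{lemStab} with approximate solutions of high order, in the manner of Strang~\cite{St64}.

\begin{thm}
On either lattice there are admissible data, determined by the Bj\"orling data, for which Theorems~\ref{thmF} and~\ref{thmG} hold with $\delta_x^j\delta_y^k$ in place of $\delta_\xi^j\delta_\eta^k$ in Definition~\ref{defConv}.
\end{thm}

\begin{proof}
Since $\partial_\xi p(0,0)\ne0$, we may choose $U$ to be a bidisc about $0$ in the holomorphic coordinates $(p,\eta)$. The vector field $X=\partial_\eta-\Theta\partial_\xi$ satisfies $Xp=0$ and $X\eta=1$. So for every holomorphic $\psi$ on $U$, one integration gives the holomorphic solution of $X\chi=\psi$ on $U$ that vanishes for $\eta=0$.

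We construct functions $f_j$ on $U$, polynomial in $\eps$, with $R[f_j]=\Or(\eps^j)$. By~\eqref{eq:cons} we can start with $f_2=h$. If $R[f_j]=\eps^j\psi_j+\Or(\eps^{j+1})$, solve $X\chi_j=\psi_j$ and put $f_{j+1}=f_j+\eps^j\chi_j$. Then
\[
R[f_{j+1}]=R[f_j]-\eps^jX\chi_j+\Or(\eps^{j+1})=\Or(\eps^{j+1}).
\]
Let $J=J(\eps)$ be the largest integer $J\le1/\eps$ with $\eps\sum_{2\le l<J}\max_D|\chi_l|\le1$, and put $H=f_J$ on the zig-zag. We have $J(\eps)\to\infty$ as $\eps\to0$. Hence, for fixed $j$ and small $\eps$,
\[
\max_D|f_J-f_j|\le\big(1+\max_D|\chi_j|\big)\,\eps^j .
\]
For $j=2$, this and~\eqref{eq:Cauchy} show that the data are admissible. For each $j$, Lemma~\ref{lemStab} applies with $f=f_j$ and $\kappa=C_j\eps^j$ once $\eps$ is small enough. Neither $r$ nor the recursion~\eqref{eq:H} depends on $j$. So one and the same solution satisfies $|H-f_j|\le2C_j\eps^j$ on $\Sigma^\eps_r$ for every $j$, as $\eps\to0$.

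A difference quotient of order $j-2$ enlarges this bound by at most $(2/\eps)^{j-2}$, and all derivatives of $f_j-h$ are $\Or(\eps^2)$. Therefore $H\approx h$ in the stronger sense. The proof of Lemma~\ref{lemRules} works equally for $\delta_x,\delta_y$, and Section~\ref{secProofs} applies unchanged.
\end{proof}

\end{document}
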